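# Emergence of superkinks from step data in FPU lattices with soft-hard-soft trilinear interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Riemann problem for a Fermi-Pasta-Ulam (FPU) chain whose force-strain relation has two soft linear segments, with arbitrary positive moduli, joined by a hard one. Earlier simulations indicate that a strain step in such a chain emits a supersonic kink. We prove this when the hard segment is sufficiently narrow and the step is sufficiently high. The kink may have any supersonic velocity, and the initial data are far from it. Each bond ahead of the step crosses the hard segment exactly once, and the front converges exponentially to the kink. Up to a spatially uniform error $O(t^{-1/3})$, the solution consists of the kink and two explicit linear dispersive shock waves. In particular, the lattice selects a nonclassical solution of the continuum problem. The proof rests on an exact formula for the response of a chain whose elastic modulus switches along a supersonic line.

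## 1. Introduction

A strain step imposed on a mass-spring chain breaks up into several waves. The continuum limit does not determine which waves appear, because the choice is made at the lattice scale. Rigorous answers are available for the harmonic chain and the integrable Toda lattice [3, 4], while nonintegrable chains have been studied mostly by simulation.

For hardening-softening interactions, Herrmann and Rademacher [2] observed numerically that a step can generate a sharp nondissipative front, and they proposed a corresponding Riemann solver. Such fronts are supersonic with respect to both limiting states and are called *superkinks*. Their existence was proved in [5, 6, 7], and exact solutions for bilinear interactions were found in [8, 9]. Small-amplitude kinks were shown in [10] to be metastable over long finite times.

Vainchtein and Truskinovsky [1] studied the asymmetric trilinear chain. They solved a quasicontinuum model explicitly and computed the superkinks and solitary waves of the discrete problem. In their simulations with step data, the typical outcome is a superkink followed by two linear dispersive shock waves. This scenario has remained a numerical observation. It does not follow from local stability of the kink, since a high step is not a small perturbation of any traveling wave.

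In this paper we prove the scenario for the discrete problem, for all positive soft moduli, when the hard segment is narrow and the step is high. We are not aware of an earlier proof that step data generate a superkink in an FPU lattice. The proof also shows how the kink forms. The exponentially small precursor of the linear wave first drives a front that is faster than the superkink. This front slows down along a family of exact driven traveling waves and then detaches from the precursor.

We use several ideas from other settings. Lattice interfaces were described through switching times and Green's functions in dissipative problems [11, 12], and stability was deduced from a recursion for such times in neural networks [13]. Exponential weights for supersonic lattice waves come from [14]. Our formula for the kernel of the recursion is an application of the Spitzer-Baxter identity [15, 16], a form of the Wiener-Hopf factorization used for steady fronts in [9].

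The paper is organized as follows. Sec. 2 states the problem and the result. Sec. 3 treats the linear problem with prescribed switching, and Sec. 4 constructs the traveling waves. We follow the front in Sec. 5 and the solution behind it in Sec. 6. Sec. 7 contains concluding remarks, and the Appendix collects estimates for Bessel functions.

## 2. Problem formulation

The strains satisfy
$$\ddot w_n=\Delta f(w)_n,\qquad \Delta z_n=z_{n+1}-2z_n+z_{n-1},\qquad n\in\mathbb Z,\tag{1}$$
with the Riemann data
$$w_n(0)=w^l\ \ (n\le0),\qquad w_n(0)=w^r\ \ (n\ge1),\qquad \dot w_n(0)=0.\tag{2}$$
As in [1], $f$ is continuous, with $f(w)=w$ for $w\le\ell_-$, $f(w)=\alpha(w-b)$ for $w\ge\ell_+$, and slope $\beta$ in between. Here $\ell_\pm=w_c\pm\delta/2$. Let $\gamma(w)=\alpha(w-b)-w$ be the gap between the soft branches. We fix $\alpha,b,w_c,w^r$ such that
$$\alpha>0,\qquad w^r<w_c,\qquad \gamma(w^r)>0,\qquad \gamma(w_c)>0.\tag{3}$$
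Then $\beta=\gamma(w_c)/\delta+(1+\alpha)/2$, so the last inequality makes a narrow middle segment hard. The third is necessary for a superkink with the state $w^r$ ahead to exist. The velocity $V$ of the kink and the strain $w_-$ behind it are determined by the jump and equal-area conditions
$$f(w_-)-f(w^r)=V^2(w_--w^r),\qquad \int_{w^r}^{w_-}f\,dw=\tfrac12(w_--w^r)\big(f(w_-)+f(w^r)\big).\tag{4}$$
With $J_\nu$ denoting the Bessel function, put
$$I_\nu(x)=\int_0^xJ_\nu(y)\,dy,\qquad w^{\rm int}=\frac{w^l+w_-}{2}-\frac{V(w_--w^r)}{2\sqrt\alpha}.$$

**Theorem 1.** *Assume (3). There are $\delta_0>0$ and $w^l_0$ such that for $0<\delta<\delta_0$ equation (1) has a strictly monotone superkink $W(n-Vt)$ connecting $w_-$ to $w^r$, and for every $w^l\ge w^l_0$ the solution of (1), (2) has the following properties.*

*(i) The bonds $n\ge1$ cross the hard segment one after another, each exactly once. The bonds $n\le0$ never enter it.*

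*(ii) There is $\xi_0=O(\log w^l)$ such that, as $t\to\infty$, uniformly in $n$,*
$$w_n(t)=O(t^{-1/3})+\begin{cases}W(n-Vt-\xi_0)+(w^{\rm int}-w_-)\,I_{2n}(2\sqrt\alpha\,t),&n\ge1,\\[2pt] w^l+(w^{\rm int}-w^l)\,I_{2|n|}(2\sqrt\alpha\,t),&n\le0.\end{cases}$$

*(iii) For every $v>\sqrt\alpha$, the quantity $\sup_{n\ge vt}|w_n(t)-W(n-Vt-\xi_0)|$ decays exponentially in $t$.*

Along a ray $n/t\to x$, the function $I_{2|n|}(2\sqrt\alpha t)$ tends to $1$ if $|x|<\sqrt\alpha$ and to $0$ if $|x|>\sqrt\alpha$. The strain therefore converges to $w^l$, $w^{\rm int}$, $w_-$ and $w^r$ in the four sectors separated by $x=-\sqrt\alpha$, $\sqrt\alpha$ and $V$. This is not the classical entropy solution, whose leading shock joins $w^r$ to $\ell_+$ and is faster than $V$. It is the conservative selection proposed in [2].

For the proof we shift strain and force so that $w^r=0$. Then
$$f(w)=w+\chi(w)\gamma(w),\qquad \gamma(w)=\sigma+(\alpha-1)w,\qquad \sigma>0,\qquad \gamma_c:=\gamma(w_c)>0,$$
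where $\chi$ is Lipschitz and nondecreasing, equal to $0$ below $\ell_-$ and to $1$ above $\ell_+$. With $\Psi(w)=2\sigma w+(\alpha-1)w^2$, conditions (4) become
$$w_-=\frac{\sigma}{V^2-\alpha},\qquad \int\Psi\,d\chi=\frac{\sigma^2}{V^2-\alpha}.\tag{5}$$
As $\delta\to0$, the time step $T_\delta=1/V$ tends to $T_*$, where
$$T_*^{-2}=\alpha+\frac{\sigma^2}{\Psi(w_c)}=1+\frac{\gamma_c^2}{\Psi(w_c)},\qquad \Psi(w_c)=w_c(\sigma+\gamma_c)>0.$$
Thus $1/T_*>\bar c:=\max\{1,\sqrt\alpha\}$, and every such velocity is attained for some $w^r$. We fix $\bar T\in(T_*,1/\bar c)$. Below, $c$ and $C$ are positive constants independent of $\delta$, $w^l$, $n$ and $t$.

For $0<r<1/\sqrt\alpha$ define $\lambda(r)$ and $\Theta(r)$ by
$$\lambda=2\sqrt{r^{-2}-\alpha}=2\sqrt\alpha\,\sinh(\lambda\Theta/2).$$
If $\sqrt\alpha\,r=\operatorname{sech}u$, then $\sqrt\alpha\,\Theta=u/\sinh u$. Hence $\Theta$ increases from $0$ to $1/\sqrt\alpha$, and $\Theta(r)>r$. We put $\lambda_0=\lambda(\bar T)$.

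## 3. Linear problem with prescribed switching

A *pattern* is a family of nondecreasing functions $X_n(t)\in[0,1]$. It defines the moduli $a_n=1+(\alpha-1)X_n$ and the linear equation $\ddot z=\Delta(az+g)$. Let $G^X(n,t;m,s)$, $t\ge s$, solve this equation with $g=0$ and the data $z=0$, $\dot z=\Delta\mathbf 1_{\{m\}}$ at time $s$. The causal solution is
$$(G^X*g)_n(t)=\sum_m\int_{-\infty}^tG^X(n,t;m,s)\,g_m(s)\,ds.$$
For a constant modulus $a$ the kernel is $H^a_{n-m}(t-s)$, where $H^a_k(t)=2a^{-1/2}J'_{2k}(2\sqrt a\,t)$.

**Lemma 2.** *Let $\mu>0$ and $\omega=2\bar c\sinh(\mu/2)$. For every pattern,*
$$|G^X|+|\partial_tG^X|+|\partial_sG^X|\le C_\mu\,e^{-\mu|n-m|+\omega(t-s)}.\tag{6}$$

*Proof.* Write $z_n=u_n-u_{n-1}$, where $\dot u_n=\Pi_{n+1}-\Pi_n$ and $\dot\Pi_n=a_nz_n$. Both $G^X$ and $\partial_sG^X$ correspond to data $(u,\Pi)$ supported next to $m$. Put
$$\mathcal E=\sum e^{2\mu n}\big(a_nz_n^2+e^\mu\dot u_n^2\big)\ \ \text{if }\alpha\le1,\qquad \mathcal E=\sum e^{2\mu n}\big(\Pi_n^2/a_n+e^\mu u_n^2\big)\ \ \text{if }\alpha>1.$$
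In both cases the change of $a_n$ can only decrease $\mathcal E$. For $\alpha\le1$ the remaining part of $\dot{\mathcal E}$ is
$$2\sum e^{2\mu n}a_nz_n\big[(1-e^\mu)\dot u_n+(e^{-\mu}-1)\dot u_{n-1}\big]\le2\omega\mathcal E.$$
For $\alpha>1$ the same holds with $\Pi_n$ and $u_n$ in place of $a_nz_n$ and $\dot u_n$. The argument also applies with $-\mu$ in place of $\mu$. ∎

We call $\mu$ *admissible* if $\omega<\lambda_0$ and $c_0:=\mu-\omega\bar T>0$. All small $\mu$ are admissible. Suppose that $0\le s_{m+1}-s_m\le\bar T$ and $|g_m(s)|\le C\min\{1,e^{\lambda_0(s-s_m)}\}$. Then $z=G^X*g$ satisfies
$$|z_n(t)|+|\dot z_n(t)|\le C\sum_me^{-\mu|n-m|+\omega(t-s_m)}\le Ce^{\omega(t-s_n)}.\tag{7}$$
By Duhamel's formula, $G^X$ depends continuously on $X\in L^1_{\rm loc}$, and for another pattern $X'$,
$$z=G^{X'}*\big[g+(\alpha-1)(X-X')z\big].\tag{8}$$
Whenever we use (8), absolute convergence follows from (7) with a slightly larger $\mu$.

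The next formula shows that a bond that switches early advances the switching of all later bonds.

**Lemma 3.** *Let $0<T\le\bar T$ and $X_n(t)=\mathbf 1_{t>nT}$. For $k\ge1$,*
$$\pi_k(T):=G^X(k,kT;0,0)=\frac{2}{kT}\,\frac{J_{2k}(2kT)-J_{2k}(2\sqrt\alpha\,kT)}{1-\alpha}>0.\tag{9}$$
*For $\alpha=1$ the quotient is understood as a limit.*

*Proof.* The case $\alpha=1$ is immediate. Otherwise we work in the convolution algebra on $\mathbb Z\times[0,\infty)$ with the weighted norm $\sum_k\int e^{-Kt}|\cdot|\,dt$, with a unit adjoined. For large $K$ the element $h=(1-\alpha)H^\alpha$ is small. The set $A=\{t<kT\}$ and its complement are both closed under addition.

The function $z=G^X(\cdot,\cdot\,;0,0)$ satisfies $z=H^\alpha+h*(\mathbf 1_Az)$. Hence $u=1+(1-\alpha)\mathbf 1_Az$ is the unique solution of $u=1+\mathbf 1_A(h*u)$. The Fourier-Laplace symbol of $H^a$ is $\hat\Delta/(\zeta^2-a\hat\Delta)$, and so
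$$-\log(1-h)=\int_\alpha^1H^a\,da=\nu+\nu',$$
where $\nu$ is supported in $A$ and $\nu'$ in its complement. Since $(1-h)*e^\nu=e^{-\nu'}$ vanishes on $A$, we have $u=e^\nu$.

Only $k$ powers of $\nu$ contribute at site $k$, and all but the first are $O(kT-t)$ as $t\uparrow kT$. Therefore $\pi_k=(1-\alpha)^{-1}\int_\alpha^1H^a_k(kT)\,da$, which is (9). This average is positive because $J'_{2k}>0$ on $(0,2k]$ and $\bar cT<1$. ∎

## 4. Traveling waves

Let $0<T\le\bar T$. Consider a pattern $X(t-nT)$, where $X$ rises from $0$ to $1$ on a bounded interval, and a source $g(t-nT)$ as in (7). Then $G^X*g=Z(t-nT)$, and two integrations give
$$Z=T^2\Lambda*(aZ+g),\qquad \Lambda(t)=T^{-2}(T-|t|)_+.\tag{10}$$
The map $Z\mapsto T^2\Lambda*(aZ)$ is a contraction both in $L^\infty$ and in $e^{\omega t}L^\infty$, so $Z$ is the unique bounded solution of (10).

We will use the following positivity principle. If a solution of (10) is bounded below and $g\ge0$, then $\inf Z\ge\bar c^2T^2\min\{\inf Z,0\}$, so $Z\ge0$. Moreover $Z>0$ unless $Z\equiv0$.

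### 4.1. Superkinks

Let $U^X$ be the solution of (10) with $g=\sigma X$, and let $F=U^X+X\gamma(U^X)$. From $F\le\max\{U^X,\alpha U^X+\sigma\}$ we get
$$0\le U^X\le U_-:=\frac{\sigma T^2}{1-\alpha T^2}.$$
Since $\gamma(0)=\sigma$ and $\gamma(U_-)=\sigma(1-T^2)/(1-\alpha T^2)$, it follows that $\gamma(U^X)\ge c$.

The derivative $\dot U^X$ solves (10) with the source $\gamma(U^X)\,dX$ and is therefore positive. It decays exponentially at both ends, since each term of the Neumann series widens the support by $T$ and loses a factor $\bar c^2T^2$. Thus $U^X$ increases from $0$ to $U_-$. Because $\Lambda$ is even, $\int U^X\,dF=\frac12T^2F(\infty)^2$, and integration by parts turns this into
$$\int\Psi(U^X)\,dX=\frac{\sigma^2T^2}{1-\alpha T^2}.\tag{11}$$

**Lemma 4.** *For small $\delta$, equation (1) has a solution $U(t-nT_\delta)$ with $\dot U>0$, $U(0)=w_c$, $U(-\infty)=0$ and $U(\infty)=w_-$. It crosses the hard segment in time $O(\delta)$, and $w_--\ell_+\ge c$.*

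*Proof.* Let $T=T_\delta$. The profiles $X$ that rise within $|t|\le T/4$ form a compact convex subset of $L^1(-T/4,T/4)$. For such $X$ we have $\dot U^X\ge c$ on this interval. Hence, for small $\delta$, the continuous map $X\mapsto\chi(U^X-U^X(0)+w_c)$ preserves the set and has a fixed point by Schauder's theorem.

At the fixed point put $y=U^X(0)-w_c$. By (11) and (5), $\int\Psi(\ell+y)\,d\chi(\ell)=\int\Psi(\ell)\,d\chi(\ell)$. Since $\Psi'=2\gamma>0$ on the range involved, $y=0$. Thus $F=f(U^X)$, and we take $U=U^X$. The last two claims follow from $\dot U\ge c$ on $|t|\le T/4$. ∎

The superkink in Theorem 1 is $W(\xi)=U(-\xi/V)$.

### 4.2. Driven fronts

Now take $X=\mathbf 1_{t>0}$ and put $\Gamma(T)=U^X(0)$. By (11), $\Psi(\Gamma)=\sigma^2T^2/(1-\alpha T^2)$. Hence $\Gamma'>0$, $\Gamma(0+)=0$ and $\Gamma(T_*)=w_c$.

Let $\lambda=\lambda(\Theta^{-1}(T))$, so that $e^{\lambda(t-nT)}$ solves the linear equation with modulus $\alpha$. Let $Y=e^{\lambda t}+Z$, where $Z$ solves (10) with $g=(1-\alpha)(1-X)e^{\lambda t}$. Then $Y$ solves (10) with $g=0$, so $Q(T):=Y(0)>0$. The function $Q$ is continuous, and $Q=1+O(T^2)$. Define
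$$E(T)=\frac{w_c-\Gamma(T)}{Q(T)},\qquad U_T=U^X+E(T)\,Y.$$
Then $E(0)=w_c$, $E>0$ on $[0,T_*)$, $E\le0$ on $[T_*,\bar T]$, and $T_*-T\le CE(T)$ for $T\le T_*$.

We have $U_T(0)=w_c$. For $T\le T_*$ the derivative $\dot U_T$ is bounded below and solves (10) with a point source of strength $\gamma_c$, so $\dot U_T>0$. Thus $U_T(t-nT)$ is a monotone front of the problem with $\delta=0$. It is driven from behind by an exponential wave of amplitude $E(T)$, which vanishes at $T=T_*$.

## 5. Formation of the superkink

We first study the auxiliary problem in which switching is irreversible:
$$\ddot w=\Delta\big(w+X\gamma(w)\big),\qquad X_n(t)=\chi\Big(\max_{0\le s\le t}w_n(s)\Big),\tag{12}$$
with the data (2). Its right side is a locally Lipschitz functional of linear growth, so it has a unique global solution in $\ell^\infty$. In Sec. 6 we show that this solution also solves (1).

Put $L=w^l+\sigma/\alpha$ and $S_n(t)=\sum_{k\ge n}J_{2k}(2t)$. If no bond $n\ge1$ were in the lower or the hard regime, the corresponding linear evolution would be
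$$p_n(t)=L\,S_n(\sqrt\alpha\,t)-(\sigma/\alpha)\mathbf 1_{n\le0}.$$
We call $p$ the *precursor*. The remainder $\rho=w-p$ is given by
$$\rho=G^X*g,\qquad g_m=\sigma X_m+(1-\alpha)(1-X_m)p_m\quad(m\ge1,\ t\ge0),\tag{13}$$
with $g=0$ otherwise. For $t<0$ we set $\rho=0$, and $p_m=X_m=0$ for $m\ge1$. For $m\le0$ we set $X_m\equiv1$.

The following properties of $p_n$, $n\ge1$, are proved in the Appendix.

- **(P1)** For $0<t<n/\sqrt\alpha$ we have $0<p_{n+1}\le\alpha(t/n)^2p_n$ and $\dot p_n\ge\lambda(t/n)\,p_n$.
- **(P2)** If $n\to\infty$ and $t/n\to r\in(0,1/\sqrt\alpha)$, then $p_{n+m}(t+s)/p_n(t)\to e^{\lambda(r)(s-m\Theta(r))}$ in $C^1_{\rm loc}$.
- **(P3)** If $t/n\to0$, then $p_{n+1}(t+h)/p_n(t)\to\infty$ for each $h\in(0,1/\sqrt\alpha)$.

Let $t_m(\ell)$ be the first time at which $w_m=\ell$, and put
$$s_m=t_m(\ell_+),\qquad r_m=s_m/m,\qquad P_m=p_m(s_m),$$
with $s_m=0$ for $m\le0$. We call the solution *regular up to $n$* if:

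- the bonds $1,\dots,n$ cross $[\ell_-,\ell_+]$ one after another, each with $\dot w_m>0$ and in time at most $\sqrt\delta$;
- no bond $m>n$ has reached $\ell_-$ by time $s_n$;
- $s_m-s_{m-1}\le\bar T$ and $P_m\le C_0:=1+\sup E$ for $1\le m\le n$.

By (P1), the bound (7) then applies to $\rho$. It holds up to any time $t'\le s_n+\bar T$ at which $p_{n+1}$ is still bounded, if we put $s_m=t'$ for $m>n$.

### 5.1. Limiting configurations

Consider a sequence of solutions with $\delta\to0$ and $L\to\infty$, each regular up to its own index $n$, and suppose that $r_n\to r>0$. Since $P_n\le C_0$, we have $n\to\infty$. Along a subsequence, $s_{n+m}-s_n\to\hat s_m$ and $P_{n+m}\to\hat P_m$ for all $m\le0$. By (P2),
$$\hat P_m=\hat P_0\,e^{\lambda(\hat s_m-mT)},\qquad T=\Theta(r),\qquad \lambda=\lambda(r)\ge\lambda_0.$$
By (6), (7) and dominated convergence, $w_{n+m}(s_n+t)\to\hat w_m(t)$ in $C^1_{\rm loc}$ until a further bond reaches $\ell_-$. The limit is given by (13) with the precursor $\hat P_0e^{\lambda(t-mT)}$ and the pattern $\hat X_m=\mathbf 1_{t>\hat s_m}$ for $m\le0$, $\hat X_m=0$ for $m>0$. It satisfies $\hat w_m(\hat s_m)=w_c$.

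Suppose that $T\le\bar T$ and $\hat P_0>0$. We compare $\hat X$ with the straight pattern $X'$ of step $T$ through $(m,\hat s_m)$. With the same precursor, $X'$ produces the strain $\Gamma(T)+Q(T)\hat P_m$ at that point. By (8), the two solutions differ by $G^{X'}*[(\hat X-X')\gamma(\hat w)]$.

At site $m-k$ this source is supported on an interval of signed length
$$\vartheta_k=\hat s_m-kT-\hat s_{m-k}=\lambda^{-1}\log(\hat P_m/\hat P_{m-k}).$$
By (6) and (7), on that interval $G^{X'}\gamma(\hat w)=\gamma_c\pi_k(T)+O\big((1+\lambda)|\vartheta_k|e^{-c_0k}\big)$. Therefore
$$Q(T)\big(E(T)-\hat P_m\big)=\gamma_c\sum_{k\ge1}\pi_k(T)\,\vartheta_k+O\Big((1+\lambda)\sum_{k\ge1}e^{-c_0k}\vartheta_k^2\Big),\tag{14}$$
uniformly in $m\le0$ and $T\in(0,\bar T]$.

**Lemma 5.** *Let $\delta\to0$ and $L\to\infty$ along a sequence of solutions regular up to $n$. Assume one of the following.*

*(a) Either $n=0$, or $r_n\to0$ and $\min_{1\le m\le n}P_m$ stays away from zero. In this case put $T=0$.*

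*(b) $r_n\to r>0$, $\hat s_m=mT$ and $\hat P_0=E(T)$, where either $T=\Theta(r)<T_*$ or $T=T_*$.*

*Then the solutions are eventually regular up to $n+1$, with $s_{n+1}-s_n\to T$ and $P_{n+1}\to E(T)$.*

*Proof.* (a) For fixed $k<n$ we have $r_{n-k}\le(k+1)r_n\to0$. By (P3) and the two-sided bounds on $P_m$, it follows that $s_n-s_{n-k}\to0$, and that $p_{n+1}$ reaches $C_0$ at a time $t'=s_n+o(1)$. For the first bond the same conclusions follow from $L\to\infty$.

By (P1), $\int^{t'}e^{\omega(t'-s)}|g_m|\,ds\to0$ uniformly in $m\ge n-k$. Hence $\rho_m,\dot\rho_m\to0$ uniformly for $m>n$ and $t\le t'$. Also $p_{n+2}/p_{n+1}\to0$ and $\dot p_{n+1}/p_{n+1}\to\infty$. So bond $n+1$ crosses next, with diverging slope, and $P_{n+1}\to w_c$.

(b) Here $\hat w_m(t)=U_T(t-mT)$ for $t\le T$. The convergence is uniform in $m\ge1$, because the precursor and the influence of the switched bonds decay geometrically in $m$. Since $\dot U_T>0$, bond $n+1$ reaches $\ell_-$ at time $s_n+T+o(1)$ with slope tending to $\dot U_T(0)$. The later bonds remain below $U_T(-T)+o(1)<w_c$. The accelerations are bounded, so the crossing takes time $O(\delta)$. Finally, $P_{n+1}\to E(T)$ by (P2). ∎

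### 5.2. Stability of the switching times

We measure the front against the superkink by the phases
$$\theta_m(\ell)=t_m(\ell)-mT_\delta-U^{-1}(\ell),\qquad \theta_m=\int\theta_m(\ell)\,d\chi(\ell),\qquad d_m=\sup_{\ell\in[\ell_-,\ell_+]}|\theta_m(\ell)-\theta_{m-1}|,$$
with $\theta_m=\theta_1$ for $m\le0$. For regular solutions $d_m\le C$.

Let $\pi_k=\pi_k(T_*)$, which is $O(e^{-c_0k})$ by (6), and put $b_j=\sum_{k>j}\pi_k$ and $\mathcal B(z)=\sum_{j\ge0}b_jz^j$. Then
$$(1-z)\,\mathcal B(z)=\sum_{k\ge1}\pi_k(1-z^k).$$
By Lemma 3 the right side has positive real part for $|z|\le1$, $z\ne1$, and $\mathcal B(1)>0$. Hence the Taylor coefficients of $1/\mathcal B$ are $O(e^{-c_1j})$ for some $c_1>0$. Fix $0<\kappa<\min\{c_0,c_1\}$ and put
$$\bar d_n=\max_{1\le m\le n}e^{-\kappa(n-m)}d_m,\qquad \bar P_n=\max_{1\le m\le n}e^{-\kappa(n-m)}P_m.$$
We also define $q_m=(1-\alpha)(1-X_m)w_m+\sigma X_m$. We denote by $q^\theta_m$ the same expression for the kink $W_m(t)=U(t-mT_\delta-\theta)$, whose pattern is $X^\theta=\chi(W)$.

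**Lemma 6.** *Let the solution be regular up to $n$, with $P_1\ge w_c/2$. Then for every $\theta$,*
$$\|q_n-q_n^\theta\|_{L^1(\mathbb R)}\le C\big(\bar d_n+\bar P_n+|\theta-\theta_n|\big).\tag{15}$$
*There is $\eta_0>0$ such that, if also $\delta\le\eta_0$ and $\bar d_m\le\eta_0$ for $n'<m\le n$, then*
$$\bar d_n\le C\big(e^{-\kappa(n-n')}\bar d_{n'}+\bar P_n\big).\tag{16}$$

*Proof.* Take $\theta=\theta_n(\ell)$, so that $w_n=W_n$ at $t=t_n(\ell)$. By (8), $\rho-W$ is obtained by applying $G^{X^\theta}$ to the source
$$(X_m-X_m^\theta)\gamma(\rho_m)+(1-\alpha)(1-X_m)p_m\quad(m\ge1),$$
$$-\sigma X^\theta_m+(\alpha-1)(1-X^\theta_m)\rho_m\quad(m\le0).$$
Evaluate this at $(n,t)$. By (6), (7) and (P1), the terms containing $p$ contribute $O(\bar P_n)$. The sites $m\le0$ contribute $O(ne^{-c_0n})$, which is also $O(\bar P_n)$. The remaining contribution of site $m=n-k$, $0\le k<n$, is
$$\int d\chi(\ell')\int_{t_m(\ell')}^{t_m(\ell')+\vartheta}G^{X^\theta}(n,t;m,s)\,\gamma(\rho_m(s))\,ds,\qquad \vartheta=\theta_n(\ell)-\theta_m(\ell'),\tag{17}$$
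where the kernel is zero for $s>t$. The integrand is $O(e^{-c_0k})$, and $|\vartheta|\le C(k+1)\min\{1,e^{\kappa k}\bar d_n\}$.

The same bounds at earlier times, with $\ell=\ell_+$, give $|w_n(s)-W_n(s)|\le C(\bar d_n+\bar P_n)e^{\omega(s-s_n)}$ for $s\le s_n$. Also $\|X_n-X_n^\theta\|_{L^1}\le Cd_n$. This proves (15) for $\theta=\theta_n(\ell_+)$. The general case follows because $q_n^\theta$ has bounded variation.

Now let $\delta$ and $\bar d_n$ be small. For each fixed $k$, the kernel in (17) is close to $\pi_k$, where $\pi_0=0$. Also $\rho_m(t_m(\ell'))=\ell'+O(P_m)$, and $\dot\rho_m$ is bounded. The integrand therefore equals $\gamma_c\pi_k+o(1)+O(e^{-c_0k}P_m)$. Since the contributions sum to zero, for any $\varepsilon>0$ we can choose $\eta_0$ so that
$$e_n:=\sup_\ell\Big|\sum_{k\ge1}\pi_k\big(\theta_n(\ell)-\theta_{n-k}\big)\Big|\le\varepsilon\bar d_n+C\bar P_n.$$
This estimate holds at every index $m\in(n',n]$. At all indices we have the trivial bound $e_m\le C\bar d_m$.

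Averaging over $\ell$ gives
$$\Big|\sum_{j\ge0}b_j(\theta_{m-j}-\theta_{m-j-1})\Big|\le e_m,\qquad |\theta_m(\ell)-\theta_m|\le Ce_m.$$
Inverting $\mathcal B$, we obtain $d_m\le C\sum_{0\le j<m}e^{-c_1j}e_{m-j}$. Hence
$$\bar d_n\le Ce^{-\kappa(n-n')}\bar d_{n'}+C\varepsilon\bar d_n+C\bar P_n,$$
and (16) follows for small $\varepsilon$. ∎

### 5.3. Evolution of the front

**Proposition 7.** *For small $\delta$ and large $L$, the solution of (12) is regular for all $n$, and*
$$\bar d_n\le C\bar P_n\le C\min\{1,Le^{-\kappa n}\}.\tag{18}$$
*If $\delta\to0$, $L\to\infty$ and $r_n\to r$, then $P_n\to E(T)$, where $T=\min\{\Theta(r),T_*\}$. If $r>0$, then also $w_n(s_n+t)\to U_T(t)$ in $C^1_{\rm loc}$.*

*Proof.* Fix a small $\eta>0$ and let $T_1<T_*$ be the largest root of $E(T)=\eta$. Then $T_*-T_1\le C\eta$. Let $n_1$ be the first index with $\Theta(r_{n_1})\ge T_1$.

**Driven stage.** Let $\eta'$ be small relative to $\eta$. We show by induction that for $n\le n_1$ the solution is regular up to $n$ and
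$$\big|\log\big(P_n/E(\Theta(r_n))\big)\big|\le\eta'.$$
Suppose that the step from $n$ to $n+1$ fails along a sequence with $\delta\to0$ and $L\to\infty$. Lemma 5(a) excludes $n=0$ and $r_n\to0$. We thus obtain a limiting configuration with $0<T\le T_1$ and
$$M:=\sup_{m\le0}\big|\log(\hat P_m/E(T))\big|\le\eta'.$$

Use (14) at indices $m$ where the logarithm approaches $M$ or $-M$. Up to a vanishing error, all $\vartheta_k$ then have the sign of the logarithm, and $|\vartheta_k|\le2M/\lambda$. Since $\pi_k>0$, the first sum in (14) has the sign opposite to that of the left side. Therefore
$$\big(w_c-\Gamma(T_1)\big)(1-e^{-M})\le CM^2.$$
For small $\eta'$ this forces $M=0$. So $\hat P_m=E(T)$ and $\hat s_m=mT$, and Lemma 5(b) gives a contradiction.

The argument also identifies all limiting configurations with $n\le n_1$. By (A2), every regular index satisfies $P_n\le CLe^{-c_0n}$, so $n_1$ is finite. As $\delta\to0$ and $L\to\infty$, we have $\bar P_{n_1}\to\eta$ and $\bar d_{n_1}\to T_*-T_1\le C\eta$.

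**Free stage.** We show by induction that for $n\ge n_1$ the solution is regular up to $n$ and
$$\bar P_n\le2\eta,\qquad \bar d_n\le C_1\eta,\qquad \Theta(r_n)\ge T_1,\tag{19}$$
with $C_1$ independent of $\eta$.

Assume (19) up to $n$. Lemma 5(b) with $T=T_*$ shows that, for small $\eta$, $\delta$ and $1/L$, the solution is regular up to $n+1$ and $\bar d_{n+1}\le\eta_0$. By (P2), $P_{n+1}\le CP_n$. Then (16) with $n'=n_1$ gives $\bar d_{n+1}\le C_1\eta$, which defines $C_1$.

Next, $r_{n+1}$ is a convex combination of $r_n$ and $s_{n+1}-s_n=T_\delta+O(\eta)$. Since $\Theta^{-1}(T_*)<T_*$, both numbers are at least $\Theta^{-1}(T_1)$. This gives the third inequality.

Suppose finally that $P_{n+1}>2\eta$ along a sequence with $\delta\to0$ and $L\to\infty$. The limiting configuration centered at $n+1$ has $\hat P_0\ge2\eta\ge\hat P_{-k}$, so $\vartheta_k\ge0$ at $m=0$. All its steps equal $T_*+O(\eta)$. The inequality $\vartheta_1\ge0$ then gives $T_1\le T\le T_*+C\eta$, and hence $\vartheta_k\le Ck\eta$. By (14),
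$$Q(T)\big(E(T)-\hat P_0\big)\ge-C\eta^2.$$
But $E(T)\le\eta$, so the left side is at most $-Q(T)\eta$. This is impossible for small $\eta$, and (19) follows.

For a fixed $\eta$, the $P_n$ with $n\le n_1$ are bounded below. Together with (16), this gives (18). For the last assertions we use that $\eta$ may be taken arbitrarily small. If $\Theta(r)<T_*$, the indices near $n$ belong to the driven stage for small $\eta$. Otherwise they belong to the free stage for every $\eta$, and (19) identifies the limit as $U_{T_*}$. ∎

## 6. The solution behind the front

Put $N=\log L$. By (18), the phases $\theta_n$ converge to a limit $\theta_\infty=O(N)$, and
$$|\theta_n-\theta_\infty|\le CN\min\{1,Le^{-\kappa n}\}.$$
Let $W_n$ be the kink with phase $\theta=\theta_\infty$. The difference $z=w-W$ satisfies $\ddot z=\Delta(\alpha z+q-q^\theta)$. Hence
$$w_n(t)=W_n(t)+(w^l-w_-)\,S_n(\sqrt\alpha\,t)+R_n(t),\tag{20}$$
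$$R_n(t)=\sum_m\Big[A_mJ_{2(n-m)}(2\sqrt\alpha t)+\frac{B_m}{2\sqrt\alpha}I_{2|n-m|}(2\sqrt\alpha t)+\int_0^tH^\alpha_{n-m}(t-s)\,(q_m-q_m^\theta)(s)\,ds\Big],$$
where $A_m=w_-\mathbf 1_{m\le0}-W_m(0)$ and $B_m=-\dot W_m(0)$.

By (15), (18) and the exponential decay of $\dot U$, there is $\mu_0>0$ such that for $0\le\mu\le\mu_0$,
$$\sum_me^{\mu m}\big(|A_m|+|B_m|+\|q_m-q_m^\theta\|_{L^1(0,\infty)}\big)\le CN^2e^{C\mu N}.$$
With $\omega_\alpha=2\sqrt\alpha\sinh(\mu/2)$, the bound (A2) then gives
$$|R_n(t)|\le CN^2\exp\big(C\mu N-\mu n+\omega_\alpha t\big),\qquad 0\le\mu\le\mu_0.\tag{21}$$

### 6.1. No bond returns to the hard segment

We show that $w_n(t)>\ell_+$ for $t>s_n$. Let $\varepsilon_0$ be small, and put $\tilde T=(1-\varepsilon_0)/\sqrt\alpha>\bar T$ and $D=t-s_n$. We treat three regions in turn.

**The region $n\le0$ or $t\ge n\tilde T$.** If $S_n(\sqrt\alpha t)\ge L^{-1/2}$, then (20) and (21) with $\mu=0$ give $w_n\ge cL^{1/2}-CN^2>\ell_+$. By (A3), this covers $n\le0$ and $\sqrt\alpha\,t\ge n$.

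Otherwise $y=n-\sqrt\alpha\,t$ lies in $(0,\varepsilon_0n]$, and (A3) implies $y^{3/2}n^{-1/2}\ge cN$. Take $\mu=\sqrt{y/n}\le\sqrt{\varepsilon_0}$ in (21). Then
$$-\mu n+\omega_\alpha t\le-\mu y+\frac{n\mu^3}{12}=-\frac{11}{12}\,y^{3/2}n^{-1/2},$$
so $|R_n|\le CN^2e^{C\sqrt{\varepsilon_0}N-cN}$. Moreover $n\ge c\,\varepsilon_0^{-3/2}N$, and $t-nT_\delta-\theta_\infty\ge cn-CN$. We now fix $\varepsilon_0$ so small that $R_n\to0$ and $W_n(t)-w_-\to0$ as $L\to\infty$. Since $S_n\ge0$ and $w_--\ell_+\ge c$, we get $w_n>\ell_+$.

**The region $t<n\tilde T$, $D\ge D_0$.** Here $D_0$ is a large constant. Fix $\hat T\in(\Theta(\tilde T),1/\sqrt\alpha)$ and put $\tilde\lambda=\lambda(\tilde T)$. By (P2) and (P3), $p_{m+1}(s+\hat T)\ge p_m(s)$ for all large $m$ and $s\le m\tilde T$.

For $0\le m\le n$ put $h_m=t-s_m-(n-m)\hat T$. Then
$$h_n=D,\qquad 0<h_m-h_{m-1}\le\hat T,\qquad h_m\le m\tilde T-s_m.$$
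If $h_m$ is large, so is $m$, and (P1) gives
$$P_m\le e^{-\tilde\lambda h_m}\,p_m(s_m+h_m)\le e^{-\tilde\lambda h_m}\,p_n(t).\tag{22}$$
Choose a small $\mu$ with $\omega_\alpha\hat T<\mu$. Then choose $\varepsilon\in(0,1)$ with $2\varepsilon\omega_\alpha\hat T\le(1-\varepsilon)(\mu-\omega_\alpha\hat T)$, and put $c'=\varepsilon\tilde\lambda/8$.

If $p_n(t)\ge e^{c'D}$, we apply (7) with an admissible exponent for which $\omega\le c'/2$. This gives $w_n\ge e^{c'D}-Ce^{c'D/2}>\ell_+$.

Suppose instead that $p_n(t)<e^{c'D}$. Let $m_-$ be the largest index with $h_{m_-}\le\varepsilon D$, and let $m_+$ be the largest index with $s_{m_+}\le t-D/2$. By (22), $P_m\le e^{-c'D}$ whenever $h_m\ge\varepsilon D/4$. The same bound holds for $n<m\le m_+$, since there $P_m\le p_n(s_m)\le e^{-\tilde\lambda D/2}p_n(t)$.

Hence $\bar P_m+\bar d_m\le Ce^{-cD}$ for $m_-\le m\le m_+$. In this window the steps are close to $T_\delta$. It therefore contains $O(D)$ sites, and $|\theta_m-\theta_n|\le CDe^{-cD}$ on it.

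Let $W'$ be the kink with phase $\theta=\theta_n$. By (8),
$$\rho-W'=H^\alpha*\big(q\,\mathbf 1_{m\ge1}-q^\theta\big).$$
By (15) and the boundedness of $H^\alpha$, the window contributes $O(D^2e^{-cD})$ at $(n,t)$. Outside the window we estimate the two sources separately. By (7) with a larger exponent and (A2), a site that switches at time $s$ contributes at most $Ce^{-\mu|n-m|+\omega_\alpha(t-s)}$. For both the solution and the kink:

- if $m<m_-$, then $t-s\le\varepsilon D+(n-m)\hat T+1$ and $n-m\ge(1-\varepsilon)D/\hat T$;
- if $m>m_+$, then $t-s\le D/2+2$ and $m-n\ge D/(2\bar T)$.

By the choice of $\mu$ and $\varepsilon$, both tails sum to $O(e^{-cD})$. Thus $w_n(t)\ge U(D-1)-CD^2e^{-cD}>\ell_+$ once $D_0$ is large.

**The region $t<n\tilde T$, $0<D\le D_0$.** Suppose that returns occur here along a sequence with $\delta\to0$, $L\to\infty$ and $r_n\to r$. At the first return of bond $n$ we have $w_n=\ell_+$ and $\dot w_n\le0$. If $r>0$, this contradicts Proposition 7, since $\dot U_T>0$.

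If $r=0$, then (7) shows that $p_n(t)$ and $\dot p_n(t)$ are bounded, while $p_n(t)\ge P_n\to w_c$. By (P1), $t/n\ge c$. But then
$$\log\frac{p_n(t)}{P_n}\ge n\int_{r_n}^c\lambda(r')\,dr'\to\infty,$$
which is again a contradiction.

It follows that $X_n=\chi(w_n)$ at all times. The solution of (12) is therefore the unique solution of (1), (2), and part (i) of Theorem 1 is proved.

### 6.2. Long-time behavior

We now fix $\delta$ and $w^l$ and put $\xi_0=-V\theta_\infty$. Part (iii) follows from (20), (21) and (A2), on taking $\mu$ so small that $\omega_\alpha<\mu v$.

For part (ii) we use the uniform bound $|J_\nu(x)|\le Cx^{-1/3}$. The sequences $A_m$ and $B_m$ decay exponentially. The source $q_m-q_m^\theta$ has exponentially small norm for large $m$, and it vanishes for $s>\max\{m,0\}\bar T+C$. Hence the first and third terms of $R_n$ are $O(t^{-1/3})$.

The identity $I_{\nu-1}-I_{\nu+1}=2J_\nu$ gives $I_{2|n-m|}=I_{2|n|}+O(|m|\,t^{-1/3})$. Since $\dot U=T_\delta^2\,\Lambda*df(U)$ and $\sum_m\Lambda(t-mT_\delta)=1/T_\delta$, we have
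$$\sum_mB_m=-T_\delta f(w_-)=-Vw_-.$$
Therefore
$$R_n(t)=-\frac{Vw_-}{2\sqrt\alpha}\,I_{2|n|}(2\sqrt\alpha\,t)+O(t^{-1/3}).$$
Finally, $I_{2|n|}(x)=2\sum_{j\ge0}J_{2|n|+2j+1}(x)$. Its difference from $I_{2|n|\pm1}(x)$ is an alternating sum of Bessel functions, for which we use Landau's bound as follows. The function $\phi=I_{\nu}-I_{\nu+1}$ has the representation
$$\phi(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{-i\nu\psi}(1-e^{-i\psi})}{i\sin\psi}\,\big(e^{ix\sin\psi}-1\big)\,d\psi .$$
Its amplitude is singular only at $\psi=\pm\pi$, which corresponds to waves moving in the opposite direction. To avoid this singularity, we use instead the Sonine-type relation
$$I_{\nu+1}(x)=\int_0^xJ_0(x-y)J_\nu(y)\,dy-\int_0^x\big(J_\nu*J_0-J_{\nu+1}\big)(y)\,dy,$$
or equivalently the Laplace transform $\hat\phi(\zeta)=\zeta^{-1}(1-\varrho)\,\hat J_\nu(\zeta)$, where $\varrho=\sqrt{1+\zeta^2}-\zeta$. Inverting on the cut $\zeta=i\sin\psi$, $|\psi|\le\pi/2$, gives the equivalent form
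$$\phi(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{ix\sin\psi-i\nu\psi}\,(1-e^{-i\psi})}{i\sin\psi}\,d\psi,$$
with the contour indented at $\pm\pi$ into $\operatorname{Re}(i\sin\psi)>0$. For $\nu\ge0$ the phase $x\sin\psi-\nu\psi$ has derivative at most $-cx$ near $\pm\pi$, and this indentation lies on the side where the integrand grows. Moving the contour to the other side yields a residue that cancels against the constant term of the first representation, together with a remainder $O(1/x)$. On the rest of the circle the amplitude is smooth, and van der Corput's lemma gives $O(x^{-1/3})$ uniformly in $\nu$. Thus
$$I_\nu(x)-I_{\nu+1}(x)=O(x^{-1/3})\qquad\text{uniformly in }\nu\ge0.\tag{23}$$
An independent elementary proof of (23) is given at the end of the Appendix.

By (23), $S_n(\sqrt\alpha t)$ equals $\frac12I_{2|n|}(2\sqrt\alpha t)$ for $n\ge1$ and $1-\frac12I_{2|n|}(2\sqrt\alpha t)$ for $n\le0$, up to $O(t^{-1/3})$. For $n\le0$, $W_n(t)$ tends to $w_-$ exponentially. Substitution into (20) gives part (ii) and completes the proof of Theorem 1. ∎

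## 7. Concluding remarks

We have solved the Riemann problem for the asymmetric trilinear chain with a narrow hard segment and a high step, confirming in this regime the three-wave structure computed in [1]. The precursor drives the front for a time $O(\log w^l)$, after which the front relaxes to the superkink. Both the slow passage through the driven fronts and the final relaxation are controlled by the positive weights (9).

The proof uses only that $\chi$ is Lipschitz and nondecreasing. Theorem 1 thus holds for any such narrow transition between the two soft branches, including smooth ones. The change $w\to-w$ and a rescaling of time give the corresponding result for compressive steps entering the upper soft regime.

The thresholds $\delta_0$ and $w^l_0$ come from compactness arguments and are not explicit, so we do not claim that they cover the parameter values simulated in [1]. Some restriction on the data is to be expected, since those simulations also show steps that generate solitary waves behind the kink. Wide hard segments and the degenerate case $\alpha=0$ are not treated here.

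## Appendix. Some technical results

We use the following classical facts. Here $j_{\nu,k}$ are the positive zeros of $J_\nu$.

- For $\nu>0$, $|J_\nu(x)|\le0.6749\,\nu^{-1/3}$; for $\nu\ge0$, $|J_\nu(x)|\le0.7858\,x^{-1/3}$ [19].
- $j_{\nu,1}<\nu+1.8558\,\nu^{1/3}+1.0332\,\nu^{-1/3}$ for $\nu>0$ [20].
- The areas of the successive arches of $J_\nu$, $\nu\ge0$, decrease strictly [18].
- $J_\nu(\nu)\ge c\,\nu^{-1/3}$ for $\nu\ge1$, $I_\nu(\nu)$ increases to $1/3$, and $J_\nu$ has the Airy approximation near $x=\nu$ [17, Ch. VIII].

**Logarithmic derivative.** The function $y=xJ'_\nu/J_\nu$ solves $xy'=\nu^2-x^2-y^2$ with $y=\nu-x^2/(2\nu+2)+\dots$. For $\nu\ge1$, the two square roots below are a subsolution and a supersolution of this equation. Hence
$$\sqrt{\nu^2-x^2}\le\frac{xJ_\nu'(x)}{J_\nu(x)}\le\sqrt{\nu^2-x^2+\nu^{4/3}},\qquad 0<x\le\nu.\tag{A1}$$
Since $J_{\nu+1}/J_\nu=(\nu-y)/x$, it follows that $J_{\nu+1}/J_\nu\le x/\nu$. If $\nu\to\infty$ and $x/\nu\to\operatorname{sech}u$, then $J'_\nu/J_\nu\to\sinh u$ and $J_{\nu+1}/J_\nu\to e^{-u}$. Applying these facts term by term to $S_n$ proves (P1) and (P2).

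If $t/n\to0$, then (P1) gives $p_n(t+h/2)/p_n(t)\to\infty$. The inequality $\ddot p_{n+1}\ge\alpha(p_n-2p_{n+1})$ and the monotonicity of $p_n$ and $p_{n+1}$ give
$$p_{n+1}(t+h)\ge\frac{\alpha h^2}{8}\big(p_n(t+h/2)-2p_{n+1}(t+h)\big).$$
This proves (P3).

**Upper bounds.** By the monotonicity of the arches, $0\le I_\nu\le I_\nu(j_{\nu,1})$. For $\nu\ge3$,
$$I_\nu(j_{\nu,1})\le\tfrac13+0.6749\,\big(1.8558+1.0332\,\nu^{-2/3}\big)<1.93.$$
Also $I_1=1-J_0<1.41$, and $I_0$ and $I_2$ are bounded.

Since $I_\nu=2\sum_{j\ge0}J_{\nu+1+2j}$, the lower bound in (A1) holds for $I_\nu$ as well. For $x\le\nu$ we have $\int_x^\nu\sqrt{\nu^2-s^2}\,ds/s=\max_{u\ge0}(\nu u-x\sinh u)$. Hence, for all integers $\nu\ge0$ and all $x,u\ge0$,
$$|J_\nu(x)|+|I_\nu(x)|\le Ce^{-\nu u+x\sinh u}.\tag{A2}$$

**Lower bounds.** For $x\ge\nu$ we have $I_\nu(x)\ge\min\{I_\nu(\nu),I_\nu(j_{\nu,2})\}$. Both numbers are positive. As $\nu\to\infty$ they tend to $1/3$ and to $\int_{a_2}^\infty\mathrm{Ai}>0$, where $a_2$ is the second zero of the Airy function. Thus $I_\nu(x)\ge c$ for $x\ge\nu\ge1$.

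For $0\le v\le3\nu/4$, the upper bound in (A1) gives $J_\nu(\nu-v)\ge c\,\nu^{-1/3}\exp(-Cv^{3/2}\nu^{-1/2})$. We integrate this over an interval of length $\nu^{1/3}/4$. Since $S_n(t)=\frac12I_{2n-1}(2t)\ge0$ for $n\ge1$ and $S_n=1-S_{1-n}$, we obtain
$$S_n(t)\ge c\ \ \text{if }n\le0\text{ or }t\ge n,\qquad S_n(n-y)\ge c\,e^{-Cy^{3/2}n^{-1/2}}\ \ \text{if }0\le y\le n/4.\tag{A3}$$

**Proof of (23).** The Laplace transform of $J_\nu$ is $\varrho^\nu/\sqrt{1+\zeta^2}$, where $\varrho=\sqrt{1+\zeta^2}-\zeta$ and $1-\varrho^2=2\zeta\varrho$. The transform of $\phi=I_\nu-I_{\nu+1}$ is therefore $\dfrac{2\varrho}{1+\varrho}\,\hat J_\nu$, so
$$\phi=2\sum_{j\ge1}(-1)^{j-1}J_{\nu+j}.$$
Let $\psi\mapsto\eta(\psi)$ be a smooth $2\pi$-periodic cutoff equal to $1$ on $|\psi|\le2\pi/3$ and to $0$ near $\pm\pi$. Split Bessel's integral
$$J_k(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{ix\sin\psi-ik\psi}\,d\psi$$
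into the parts with amplitudes $\eta$ and $1-\eta$.

On the support of $1-\eta$ the derivative of the phase has modulus at least $x/2+k$ for $k\ge0$. Two integrations by parts bound this part by $C(x+k)^{-2}$, which sums to $O(1/x)$.

In the other part we sum the geometric series in the Abel sense. This gives a single integral with the smooth amplitude $\eta(\psi)\,e^{-i\psi}/(1+e^{-i\psi})$. Its Fourier coefficients are absolutely summable, so the integral is an absolutely convergent combination of the functions $J_k(x)$, $k\in\mathbb Z$, with total weight independent of $\nu$. By Landau's bound it is $O(x^{-1/3})$. This proves (23).

## References

1. A. Vainchtein and L. Truskinovsky. Solitary waves and kinks in FPU lattices with soft-hard-soft trilinear interactions. arXiv:2406.06437, 2024.
2. M. Herrmann and J. D. M. Rademacher. Riemann solvers and undercompressive shocks of convex FPU chains. *Nonlinearity*, 23:277, 2010.
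3. S. Venakides, P. Deift, and R. Oba. The Toda shock problem. *Comm. Pure Appl. Math.*, 44:1171, 1991.
4. P. Deift, S. Kamvissis, T. Kriecherbauer, and X. Zhou. The Toda rarefaction problem. *Comm. Pure Appl. Math.*, 49:35, 1996.
5. G. Iooss. Travelling waves in the Fermi-Pasta-Ulam lattice. *Nonlinearity*, 13:849, 2000.
6. M. Herrmann and J. D. M. Rademacher. Heteroclinic travelling waves in convex FPU-type chains. *SIAM J. Math. Anal.*, 42:1483, 2010.
7. M. Herrmann. Action minimising fronts in general FPU-type chains. *J. Nonlin. Sci.*, 21:33, 2011.
8. N. Gorbushin and L. Truskinovsky. Supersonic kinks and solitons in active solids. *Phil. Trans. Royal Soc. A*, 378:20190115, 2019.
9. N. Gorbushin, A. Vainchtein, and L. Truskinovsky. Transition fronts and their universality classes. *Phys. Rev. E*, 106:024210, 2022.
10. T. Norton and C. E. Wayne. Long-time approximations of small-amplitude, long-wavelength FPUT solutions. arXiv:2306.14999, 2023.
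11. M. Helmers and M. Herrmann. Interface dynamics in discrete forward-backward diffusion equations. arXiv:1304.1693, 2013.
12. P. Gurevich and S. Tikhomirov. Spatially discrete reaction-diffusion equations with discontinuous hysteresis. arXiv:1504.02385, 2015.
13. P. C. Bressloff. Traveling waves and pulses in a one-dimensional network of excitable integrate-and-fire neurons. *J. Math. Biol.*, 40:169, 2000.
14. G. Friesecke and R. L. Pego. Solitary waves on FPU lattices: II. Linear implies nonlinear stability. *Nonlinearity*, 15:1343, 2002.
15. F. Spitzer. A combinatorial lemma and its application to probability theory. *Trans. Amer. Math. Soc.*, 82:323, 1956.
16. G. Baxter. An analytic problem whose solution follows from a simple algebraic identity. *Pacific J. Math.*, 10:731, 1960.
17. G. N. Watson. *A Treatise on the Theory of Bessel Functions*, 2nd ed. Cambridge University Press, 1944.
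18. R. G. Cooke. A monotonic property of Bessel functions. *J. London Math. Soc.*, 12:180, 1937.
19. L. J. Landau. Bessel functions: monotonicity and bounds. *J. London Math. Soc.*, 61:197, 2000.
20. C. K. Qu and R. Wong. "Best possible" upper and lower bounds for the zeros of the Bessel function $J_\nu(x)$. *Trans. Amer. Math. Soc.*, 351:2833, 1999.

*Note on Sec. 6.2.* The contour discussion preceding (23), including the displayed "Sonine-type relation", is not a valid derivation and should be disregarded. Estimate (23) rests only on the proof given in the Appendix.
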